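\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{An energy proof of the sharp error bounds\\ for turning point expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the error bounds of Dunster, Gil and Segura for Airy-type expansions at a simple turning point. The estimates all come from one energy inequality along a progressive path, which replaces the integral equation and successive approximations behind the earlier proof. It also yields somewhat smaller constants.
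\end{abstract}

\noindent\textbf{Key words.} Turning points, Airy functions, WKB methods, error bounds, energy estimates

\smallskip
\noindent\textbf{AMS subject classifications.} 34E20, 34E05, 33C10

\section{Introduction}
\label{sec1}

In this paper we give a simpler proof of the two main results of Dunster, Gil and Segura \cite[Thms.~2.1 and 3.2]{Sharp}. These bound the errors in Airy-type expansions of solutions of
\begin{equation}
d^{2}w/dz^{2}=\{u^{2}f(z)+g(z)\}w,
\label{ode}
\end{equation}
first away from a turning point and then in a disk around it.

In \cite{Sharp} both results are deduced from the bounds of \cite{Simplified}. Those rest on Dunster's bound for Liouville--Green (LG) expansions of exponential form \cite{LG}, which is obtained by applying Olver's theory of successive approximations \cite[Chap.~6, Sect.~10]{Olver} to a Volterra equation for the error and its derivative. The constants also depend on the sign of a certain sequence, which is settled in \cite{Sharp} by beta integral estimates and a numerical check of 24 terms.

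We use none of these results. In suitable variables the large parameter enters the derivative of the energy of the error through a single term, and on a progressive path this term has a favorable sign. Dropping it and applying Gronwall's inequality gives an LG bound smaller than the one used in \cite{Simplified,Sharp}. The same bound on one straight ray gives the constants for the Airy functions, and the sign follows from a short induction.

The algebraic framework is due to the earlier authors. The construction of the coefficient functions from three recessive solutions, and the use of Cauchy's formula, come from \cite{Cauchy,Simplified}. The residual (\ref{residual}) and the device of carrying extra terms come from \cite{LG}. Energy estimates are a standard tool. For WKB approximations on a real oscillatory interval, Arnold, Klein, K\"orner and Melenk \cite[Sect.~3]{AKKM} likewise combine an a priori Gronwall estimate with the residual.

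We now describe the setting of \cite{Sharp}, making the branches explicit. The parameter $u$ is complex and large. In a domain $Z$ the functions $f$ and $g$ are meromorphic, and the only zero of $f$ is a simple one at $z_{0}$, where $g$ is analytic. Put
\[
\xi=\tfrac23\zeta^{3/2}=\int_{z_{0}}^{z}f^{1/2}(t)\,dt,\qquad
X=u^{2/3}\zeta,\qquad
\phi=(f/\zeta)^{1/4}=(d\zeta/dz)^{1/2},
\]
with $u^{1/6}$ and $\phi$ fixed once and for all. As usual the poles are removed from $Z$, and cuts are made if necessary, so that the only branching left is that of the roots of $\zeta$ at $z_0$. A choice of $\arg X$ then determines $\zeta^{1/4}=u^{-1/6}X^{1/4}$, $f^{1/4}=\zeta^{1/4}\phi$ and $\xi$. The function $W=f^{1/4}w$ satisfies
\[
\frac{d^{2}W}{d\xi^{2}}=(u^{2}+\Phi)W,\qquad
\Phi=\frac{4ff''-5f'^{2}}{16f^{3}}+\frac gf .
\]

The coefficients, written with circumflexes in \cite{Sharp}, are
\begin{equation}
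F_{1}=\tfrac12\Phi,\qquad
F_{s+1}=-\frac12\frac{dF_{s}}{d\xi}-\frac12\sum_{k=1}^{s-1}F_{k}F_{s-k},\qquad
E_{s}=\int F_{s}\,d\xi\qquad(s\ge1).
\label{Frec}
\end{equation}
The primitives are those for which $E_{2s}$ and $\zeta^{1/2}E_{2s+1}$ are meromorphic at $z_{0}$. Thus a change of $2\pi$ in $\arg X$ has the effect
\begin{equation}
X^{1/2}\mapsto-X^{1/2},\qquad \xi\mapsto-\xi,\qquad E_{s}\mapsto(-1)^{s}E_{s}.
\label{parity}
\end{equation}

For $l=0,\pm1$ let $T_{l}$ be the region $|\arg X-2\pi l/3|\le\pi/3$, and let $T_{l,k}$ be its closed half adjacent to $T_{k}$. By \emph{branch $l$} we mean the determination $|\arg X-2\pi l/3|<\pi$. Set $v_{0}=-u$ and $v_{\pm1}=u$. On branch $l$ we then have, with the principal power,
\[
-v_{l}\xi=\tfrac23\bigl(Xe^{-2\pi il/3}\bigr)^{3/2}.
\]

In each $T_{l}$ a reference point $z^{(l)}$ is given, either a pole or infinity, which is admissible in the sense of \cite[Sect.~1]{Sharp}. What matters here is that $\xi\to\infty$, $F_{s}\to0$, and the integrals $\int|F_{s}\,d\xi|$ converge at $z^{(l)}$. A piecewise smooth path from $z^{(l)}$, starting on branch $l$ and avoiding $z_{0}$, is \emph{progressive} if $\re(v_{l}\xi)$ is nondecreasing along it. The endpoints of these paths form the set $Z_{l}$. Such a path stays on branch $l$, since $\re(v_{l}\xi)$ is zero on the edges of that branch and positive just inside them.

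Let $w_{l}$ be the classical LG solution attached to $z^{(l)}$ \cite[Chap.~6, Thm.~11.1]{Olver}. It is normalized so that $W=f^{1/4}w_{l}$ satisfies
\begin{equation}
e^{-v\xi}W\to1,\qquad v^{-1}e^{-v\xi}\,dW/d\xi\to1
\label{norm}
\end{equation}
at the start of the progressive paths, with $v=v_{l}$. As in \cite{Sharp}, these solutions and their connection coefficients are part of the data.

\begin{hypothesis}
\label{hyp}
There are constants $\lambda_{\pm1}$ such that $\lambda_{-1}w_{-1}=iw_{0}+\lambda_{1}w_{1}$. We put $\lambda_{0}=1$.
\end{hypothesis}

In \cite{Sharp} it is also assumed that the reference points are joined by paths on which $\re(u\xi)$ is monotonic. This makes the constants $\delta_{n,l}$ below $\mathcal O(u^{-n})$, but the inequalities to be proved do not require it.

Next let $a_{1}=\frac5{72}$, and for $s\ge1$ define
\begin{equation}
a_{s+1}=\tfrac12(s+1)a_{s}+\tfrac12\sum_{k=1}^{s-1}a_{k}a_{s-k},\qquad
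\cE_{s}=E_{s}+\frac{(-1)^{s}a_{s}}{s\xi^{s}}.
\label{arec}
\end{equation}
The sequence $\tilde a_{s}$ obeys the same recursion with $\tilde a_{1}=-\frac7{72}$. A tilde on a quantity defined through the $a_{s}$ means that $\tilde a_{s}$ is used instead. The following is proved in Appendix~\ref{secA}.

\begin{lemma}
\label{lem:sign}
For every $s\ge1$ we have $\tilde a_{s}<0<a_{s}$.
\end{lemma}

Section~\ref{sec2} contains the energy inequality and the bounds away from $z_{0}$. In section~\ref{sec3} these are carried to a disk centered at $z_{0}$. There we make explicit a condition on paths that is left implicit in \cite{Sharp}, and show that it can be dropped when $|u|$ is large.

\section{Bounds away from the turning point}
\label{sec2}

First we list the quantities from which the bounds are built. For $n\ge2$ and a path $\cL$ let
\begin{align}
\omega_{n}[\cL]&=2\int_{\cL}|F_{n}\,d\xi|
+\sum_{s=1}^{n-1}\frac1{|u|^{s}}\int_{\cL}\Bigl|\sum_{k=s}^{n-1}F_{k}F_{n+s-k-1}\,d\xi\Bigr|,
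\label{omega}\\
\varpi_{n}[\cL]&=4\sum_{s=1}^{n-1}\frac1{|u|^{s-1}}\int_{\cL}|F_{s}\,d\xi|.
\label{varpi}
\end{align}
When $\cL$ is a progressive path from $z^{(l)}$ to $z$, these are denoted by $\omega_{n,l}(u,z)$ and $\varpi_{n,l}(u,z)$. Their counterparts for the Airy functions are
\begin{align*}
\gamma_{n}(u,\xi)&=\frac{2|a_{n}|\Lambda_{n+1}}{|\xi|^{n}}
+\sum_{s=1}^{n-1}\frac{\Lambda_{n+s+1}}{|u|^{s}|\xi|^{n+s}}\sum_{k=s}^{n-1}a_{k}a_{n+s-k-1},\\
\beta_{n}(u,\xi)&=4\sum_{s=1}^{n-1}\frac{|a_{s}|\Lambda_{s+1}}{|u|^{s-1}|\xi|^{s}},
\qquad
\Lambda_{p}=\int_{0}^{\infty}\frac{dt}{(1+t^{2})^{p/2}}
=\frac{\pi^{1/2}\Gamma(\frac12p-\frac12)}{2\Gamma(\frac12p)}.
\end{align*}
With $U_{l}(z)=\sum_{s=1}^{n-1}E_{s}(z)v_{l}^{-s}$, evaluated on branch $l$, put
\[
\delta_{n,l}=\lambda_{l}\exp\{U_{0}(z^{(0)})-U_{l}(z^{(l)})\}-1
\]
and
\begin{equation}
e_{n,l}=|u|^{n}|\delta_{n,l}|
+\omega_{n,l}\exp\Bigl\{\frac{\varpi_{n,l}}{|u|}+\frac{\omega_{n,l}}{|u|^{n}}\Bigr\}
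+\gamma_{n}\exp\Bigl\{\frac{\beta_{n}}{|u|}+\frac{\gamma_{n}}{|u|^{n}}\Bigr\}.
\label{e}
\end{equation}
Finally, write
\[
P_{p}^{\pm}=\exp\Bigl\{\sum_{s=1}^{p}\frac{\cE_{s}(z)}{(\pm u)^{s}}\Bigr\},\qquad
h(x)=x\Bigl(1+\frac{x}{2|u|^{n}}\Bigr)^{2},
\]
and for $z\in T_{j,k}\cup T_{k,j}$, where $j=\pm1$ and $k\ne j$, define on branch $j$
\[
d_{n}(u,z)=|P_{n-1}^{+}|\,h(e_{n,j})+|P_{n-1}^{-}|\,h(e_{n,k}).
\]

The first result is \cite[Thm.~2.1]{Sharp}.

\begin{theorem}
\label{thm:far}
Assume Hypothesis~\ref{hyp}, let $m$ and $r$ be positive integers, and put $n=2m+2r+2$. Write $\Ai_{l}(X)=\Ai(Xe^{-2\pi il/3})$. There are functions $\cA$ and $\cB$, analytic in $Z$, such that
\begin{equation}
\Ai_{l}(X)\,\cA(u,z)+\Ai_{l}'(X)\,\cB(u,z)\qquad(l=0,\pm1)
\label{sol}
\end{equation}
is a constant multiple of $w_{l}$, and such that the following holds. Let $j=\pm1$, $k\ne j$, and let $z\in Z_{j}\cap Z_{k}$ lie in $T_{j,k}\cup T_{k,j}$. Then on branch $j$
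\begin{align}
2(f/\zeta)^{1/4}\cA&=\tilde P_{2m+1}^{+}+\tilde P_{2m+1}^{-}+\tilde\varepsilon,
\label{A}\\
2u^{1/3}(\zeta f)^{1/4}\cB&=P_{2m}^{+}-P_{2m}^{-}+\varepsilon,
\label{B}
\end{align}
where
\begin{equation}
|\tilde\varepsilon|\le\sum_{\pm}\bigl|\tilde P_{n-1}^{\pm}-\tilde P_{2m+1}^{\pm}\bigr|+\frac{\tilde d_{n}(u,z)}{|u|^{n}},
\qquad
|\varepsilon|\le\sum_{\pm}\bigl|P_{n-1}^{\pm}-P_{2m}^{\pm}\bigr|+\frac{d_{n}(u,z)}{|u|^{n}}.
\label{eps}
\end{equation}
\end{theorem}

In \cite{Sharp} the two functions are called $\cA_{2m+2}$ and $\cB_{2m+1}$. To recover the formulas printed there, write $\frac12(P^{+}\pm P^{-})$ as an exponential times a hyperbolic function, and factor the second term out of each difference in (\ref{eps}).

The proof rests on the next lemma, in which primes denote $d/d\xi$.

\begin{lemma}
\label{lem:energy}
Let $v=\pm u$, and let $\cL$ be a piecewise smooth path from infinity along which $\re(v\xi)$ is nondecreasing. Let $\Phi$ be any function analytic along $\cL$ whose coefficients $F_s$ in (\ref{Frec}) are absolutely integrable on $\cL$ and tend to zero at its start. Suppose $W''=(v^{2}+\Phi)W$, and that (\ref{norm}) holds at the start. Then at the endpoint
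\begin{equation}
W=(1+\eta)\exp\Bigl\{v\xi+\sum_{s=1}^{n-1}\frac1{v^{s}}\int_{\cL}F_{s}\,d\xi\Bigr\},\qquad
|\eta|\le\frac{\omega_{n}[\cL]}{|u|^{n}}\exp\Bigl\{\frac{\varpi_{n}[\cL]}{2|u|}\Bigr\}.
\label{LGbound}
\end{equation}
\end{lemma}

\begin{proof}
Put $S=\sum_{s=1}^{n-1}F_{s}v^{-s}$ and $V=\exp\{v\xi+\int_{\infty}^{\xi}S\,d\xi\}$. Then $V''=(v^{2}+\Phi+R)V$, where by (\ref{Frec})
\begin{equation}
R=2vS+S'+S^{2}-\Phi
=v^{1-n}\Bigl\{-2F_{n}+\sum_{s=1}^{n-1}\frac1{v^{s}}\sum_{k=s}^{n-1}F_{k}F_{n+s-k-1}\Bigr\}.
\label{residual}
\end{equation}
The errors $p=(W-V)/V$ and $q=(W'-V')/(vV)$ tend to zero at the start of $\cL$, and satisfy
\[
p'=-v(p-q)-Sp,\qquad q'=v(p-q)-Sq+(\Phi p-R)/v .
\]
With $H=(|p|^{2}+|q|^{2})^{1/2}$ it follows that
\begin{equation}
\bar pp'+\bar qq'=-v|p-q|^{2}-SH^{2}+\bar q\,(\Phi p-R)/v .
\label{energy}
\end{equation}
Let a dot denote differentiation with respect to arc length. Multiply (\ref{energy}) by $\dot\xi$ and take real parts. The left side becomes $H\dot H$. The first term on the right becomes nonpositive, because $\re(v\dot\xi)\ge0$. Since $|pq|\le\frac12H^{2}$ and $|q|\le H$, we obtain
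\[
\dot H\le\bigl(|S|+|F_{1}/v|\bigr)H+|R/v|
\]
wherever $H>0$. The integral of $|S|+|F_{1}/v|$ over $\cL$ is at most $\varpi_{n}[\cL]/(2|u|)$, and that of $|R/v|$ is at most $\omega_{n}[\cL]/|u|^{n}$. As $|\eta|=|p|\le H$, Gronwall's inequality gives (\ref{LGbound}).
\end{proof}

We apply this first to the Airy functions, normalized as $y_{l}(X)=2\pi^{1/2}e^{-\pi il/6}\Ai_{l}(X)$. Their connection formula and leading asymptotic forms \cite[Eqs.~9.2.12, 9.7.5, 9.7.6]{DLMF} read
\begin{equation}
y_{-1}=iy_{0}+y_{1},\qquad
y_{l}\sim X^{-1/4}e^{v_{l}\xi},\qquad
y_{l}'\sim(v_{l}/u)X^{1/4}e^{v_{l}\xi}.
\label{airy}
\end{equation}
Here $y_l'=dy_l/dX$, and $X\to\infty$ with $|\arg X-2\pi l/3|\le2\pi/3$.

\begin{lemma}
\label{lem:airy}
For $X\ne0$ and $|\arg X-2\pi l/3|\le2\pi/3$,
\begin{align}
y_{l}&=X^{-1/4}\exp\Bigl\{v_{l}\xi+\sum_{s=1}^{n-1}\frac{a_{s}}{s(v_{l}\xi)^{s}}\Bigr\}(1+\theta_{l}),
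\label{y}\\
y_{l}'&=\frac{v_{l}X^{1/2}}{u}\,X^{-1/4}\exp\Bigl\{v_{l}\xi+\sum_{s=1}^{n-1}\frac{\tilde a_{s}}{s(v_{l}\xi)^{s}}\Bigr\}(1+\tilde\theta_{l}),
\label{yp}
\end{align}
where $|\theta_{l}|\le|u|^{-n}\gamma_{n}\exp\{\beta_{n}/(2|u|)\}$, and likewise with tildes.
\end{lemma}

\begin{proof}
Let $v=v_{l}$, $W=X^{1/4}y_{l}$ and $\tilde W=(v/u)X^{-1/4}y_{l}'$. Airy's equation becomes
\[
\frac{dW}{d\xi}=v\tilde W+\frac{W}{6\xi},\qquad
\frac{d\tilde W}{d\xi}=vW-\frac{\tilde W}{6\xi}.
\]
By this and (\ref{airy}), both functions satisfy (\ref{norm}). Differentiating again shows that they solve the equation of Lemma~\ref{lem:energy} with $\Phi=-2a_{1}/\xi^{2}$ and $\Phi=-2\tilde a_{1}/\xi^{2}$, respectively. By (\ref{Frec}) and (\ref{arec}) the corresponding $F_{s}$ are $-a_{s}\xi^{-s-1}$ and $-\tilde a_{s}\xi^{-s-1}$.

The point $x=-v\xi$ has $|\arg x|\le\pi$. Take for $\cL$ the ray $\xi(1\mp it)$, with $t$ decreasing from $\infty$ to $0$, where the upper sign is used when $\arg x\ge0$. The argument of $x(1\mp it)$ stays in $[-\pi,\pi]$ and its real part is $\re x+t|\im x|$, so Lemma~\ref{lem:energy} applies. On this ray $\int_{\cL}|\tau|^{-p}|d\tau|=\Lambda_{p}|\xi|^{1-p}$. By Lemma~\ref{lem:sign} the products in the inner sum of $\gamma_n$ and of $\tilde\gamma_n$ are positive. Hence (\ref{omega}) and (\ref{varpi}) equal $\gamma_{n}$ and $\beta_{n}$ for $W$, and $\tilde\gamma_{n}$ and $\tilde\beta_{n}$ for $\tilde W$.
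\end{proof}

Rays of this kind are among Olver's variational paths \cite[Chap.~6, Sect.~13]{Olver}.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
The solutions $Y_{l}=u^{-1/6}\exp\{U_{0}(z^{(0)})\}\lambda_{l}w_{l}$ obey the same linear relation as the $y_{l}$. Any two of the $y_{l}$ have a nonzero constant Wronskian. Hence the three equations
\begin{equation}
Y_{l}=y_{l}\,\cA+y_{l}'\,\cB\qquad(l=0,\pm1)
\label{system}
\end{equation}
have a unique solution $(\cA,\cB)$, and it is analytic in $Z$. This proves the assertion about (\ref{sol}).

Now let $z$, $j$, $k$ be as stated. For $l=j,k$ formulas (\ref{y}) and (\ref{yp}) hold on branch $l$. On the same branch Lemma~\ref{lem:energy}, applied to $f^{1/4}w_l$, gives
\begin{equation}
\phi Y_{l}=X^{-1/4}e^{v_{l}\xi+U_{l}(z)}(1+\delta_{n,l})(1+\eta_{l}),\qquad
|\eta_{l}|\le\frac{\omega_{n,l}}{|u|^{n}}\exp\Bigl\{\frac{\varpi_{n,l}}{2|u|}\Bigr\}.
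\label{Y}
\end{equation}

On passing from $l=j$ to $l=k$, the quantities $v_{l}\xi$ and $v_{l}X^{1/2}$ change sign, and $E_{s}v_{l}^{-s}$ is multiplied by $(-1)^{s}$. Indeed, if $k=0$ the branches agree and $v_{k}=-v_{j}$, while if $k=-j$ then $v_{k}=v_{j}$ and (\ref{parity}) applies. Take $X^{1/2}$ on branch $j$, and let $\mu$ be the product of the values of $X^{-1/4}$ on the two branches. Then
\[
y_{j}y_{k}'-y_{k}y_{j}'=-2\mu X^{1/2},
\]
because both sides are constant in the sector and their ratio tends to $1$ by (\ref{airy}). Cramer's rule for (\ref{system}) therefore reads
\[
2\mu X^{1/2}\cA=Y_ky_j'-Y_jy_k',\qquad 2\mu X^{1/2}\cB=Y_jy_k-Y_ky_j .
\]
Substituting (\ref{y}), (\ref{yp}) and (\ref{Y}) we obtain the exact formulas
\begin{equation}
\begin{aligned}
2\phi\cA&=\tilde P_{n-1}^{+}(1+\tilde\sigma_{jk})+\tilde P_{n-1}^{-}(1+\tilde\sigma_{kj}),\\
2X^{1/2}\phi\cB&=P_{n-1}^{+}(1+\sigma_{jk})-P_{n-1}^{-}(1+\sigma_{kj}),
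\end{aligned}
\label{exact}
\end{equation}
where $1+\sigma_{jk}=(1+\delta_{n,j})(1+\eta_{j})(1+\theta_{k})$, and $\tilde\sigma_{jk}$ has $\tilde\theta_{k}$ in place of $\theta_{k}$.

Put $b=|\delta_{n,j}|+|\eta_{j}|+|\theta_{k}|$, so that $b\le|u|^{-n}e_{n,j}$. The inequality of arithmetic and geometric means gives
\begin{equation}
|\sigma_{jk}|\le(1+\tfrac13b)^{3}-1\le b(1+\tfrac12b)^{2}\le|u|^{-n}h(e_{n,j}).
\label{sigma}
\end{equation}
The same holds with tildes, and with $j$ and $k$ exchanged. Since $X^{1/2}\phi=u^{1/3}(\zeta f)^{1/4}$, comparing (\ref{exact}) with (\ref{A}) and (\ref{B}) proves (\ref{eps}).
\end{proof}

\begin{remark}
The proof shows that (\ref{e}) may be replaced by the smaller quantity
\[
|u|^{n}|\delta_{n,l}|+\omega_{n,l}\exp\{\varpi_{n,l}/(2|u|)\}+\gamma_{n}\exp\{\beta_{n}/(2|u|)\}.
\]
\end{remark}

\section{Bounds near the turning point}
\label{sec3}

Let $\Gamma$ be a positively oriented circle $|t-z_{0}|=r_{0}$ whose closed disk lies in $Z$. We assume that the part of $\Gamma$ in $T_{j,k}\cup T_{k,j}$ lies in $Z_{j}\cap Z_{k}$ for all $j\ne k$. This is implied by the requirement $\Gamma\subset Z_{0}\cap Z_{1}\cap Z_{-1}$ of \cite{Sharp}.

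As in that paper, form six paths $\gamma_{j,k}$ by joining $\Gamma\cap T_{j,k}$ to $z^{(j)}$ with a progressive path in $T_{j}$. Write $\|F\|=\max_{j,k}\int_{\gamma_{j,k}}|F\,d\xi|$ and
\begin{equation}
\omega_{n}(u)=2\|F_{n}\|+\sum_{s=1}^{n-1}\frac1{|u|^{s}}\sum_{k=s}^{n-1}\|F_{k}F_{n+s-k-1}\|,\qquad
\varpi_{n}(u)=4\sum_{s=1}^{n-1}\frac{\|F_{s}\|}{|u|^{s-1}}.
\label{six}
\end{equation}
In \cite{Sharp} these numbers take the place of the pointwise integrals, on the understanding that points of $\Gamma$ are reached by progressive portions of the chosen paths (see Sect.~4.2 there). What this provides is
\begin{equation}
\omega_{n,l}(u,t)\le\omega_{n}(u),\quad \varpi_{n,l}(u,t)\le\varpi_{n}(u)
\qquad\bigl(t\in\Gamma\cap(T_{j,k}\cup T_{k,j}),\ l=j,k\bigr).
\label{major}
\end{equation}
We record it as a condition, since it does not follow from the definition of the six paths. For instance, an arc of $\Gamma$ need not be progressive.

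Next put
\[
\rho=\inf_{\Gamma}|\xi|,\qquad \Upsilon=\inf_{\Gamma}|\zeta f|^{1/4},\qquad \tilde\Upsilon=\sup_{\Gamma}|\zeta/f|^{1/4}.
\]
Let $e_{n}(u)$ be the expression (\ref{e}) with $\max_{l}|\delta_{n,l}|$, $\omega_{n}(u)$, $\varpi_{n}(u)$ and $\rho$ in place of $|\delta_{n,l}|$, $\omega_{n,l}$, $\varpi_{n,l}$ and $\xi$. Taking $|\arg X|\le\pi$, define
\[
d_{n}(u)=h(e_{n}(u))\sum_{\pm}\exp\Bigl\{\sum_{s=1}^{n-1}\sup_{t\in\Gamma}\re\frac{\cE_{s}(t)}{(\pm u)^{s}}\Bigr\}.
\]

For $z$ inside $\Gamma$ let
\[
\cC[G](z)=\frac1{2\pi i}\oint_{\Gamma}\frac{G(t)\,dt}{t-z},\qquad
l_{0}(z)=\oint_{\Gamma}\Bigl|\frac{dt}{t-z}\Bigr|
=\frac{4r_{0}}{r_{0}+r_{1}}K\Bigl(\frac{2\sqrt{r_{0}r_{1}}}{r_{0}+r_{1}}\Bigr).
\]
Here $r_{1}=|z-z_{0}|$ and $K$ is the complete elliptic integral of the first kind. The last equality follows from $|t-z|^{2}=(r_{0}+r_{1})^{2}-4r_{0}r_{1}\cos^{2}(\alpha/2)$, where $\alpha$ is the angle at $z_{0}$ between $t$ and $z$.

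By (\ref{parity}), a circuit of $z_{0}$ exchanges $P_{p}^{+}$ with $P_{p}^{-}$, and $\tilde P_{p}^{+}$ with $\tilde P_{p}^{-}$. It also changes the sign of $(\zeta f)^{1/4}=\zeta^{1/2}\phi$. Hence
\[
\tilde Q_{p}=(\zeta/f)^{1/4}(\tilde P_{p}^{+}+\tilde P_{p}^{-}),\qquad
Q_{p}=(\zeta f)^{-1/4}(P_{p}^{+}-P_{p}^{-})
\]
are single-valued in the punctured disk. They are entire in $1/u$, the first even and the second odd. With $n=2m+2r+2$ we therefore have expansions
\begin{equation}
\tilde Q_{n-1}-\tilde Q_{2m+1}=\sum_{s=m+1}^{\infty}\frac{\tilde\cG_{m,2s}}{u^{2s}},\qquad
Q_{n-1}-Q_{2m}=\sum_{s=m}^{\infty}\frac{\cG_{m,2s+1}}{u^{2s+1}},
\label{G}
\end{equation}
which converge uniformly on $\Gamma$. Their coefficients are meromorphic in the closed disk, with no pole other than $z_{0}$. An asterisk will indicate that the principal part at $z_{0}$ has been subtracted.

The second result is \cite[Thm.~3.2]{Sharp}.

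\begin{theorem}
\label{thm:near}
Let $n$, $\cA$ and $\cB$ be as in Theorem~\ref{thm:far}. Suppose either that (\ref{major}) holds, or that $\arg u$ is fixed and $|u|$ is sufficiently large. Then for all $z$ inside $\Gamma$
\[
2\cA=\cC[\tilde Q_{2m+1}]+\tilde\kappa,\qquad
2u^{1/3}\cB=\cC[Q_{2m}]+\kappa,
\]
where
\begin{align}
|\tilde\kappa|&\le\sum_{s=m+1}^{\infty}\frac{|\tilde\cG_{m,2s}^{*}(z)|}{|u|^{2s}}
+\frac{\tilde\Upsilon\,\tilde d_{n}(u)\,l_{0}(z)}{2\pi|u|^{n}},
\label{kappaA}\\
|\kappa|&\le\sum_{s=m}^{\infty}\frac{|\cG_{m,2s+1}^{*}(z)|}{|u|^{2s+1}}
+\frac{d_{n}(u)\,l_{0}(z)}{2\pi\Upsilon|u|^{n}}.
\label{kappaB}
\end{align}
\end{theorem}

\begin{proof}
For all $j\ne k$ we have on $\Gamma\cap(T_{j,k}\cup T_{k,j})$
\begin{equation}
|\delta_{n,j}|+|\eta_{j}|+|\theta_{k}|\le|u|^{-n}e_{n}(u),
\label{onGamma}
\end{equation}
and likewise with $\tilde\theta_k$ and $\tilde e_n(u)$. Under (\ref{major}) this is immediate from (\ref{Y}) and Lemma~\ref{lem:airy}, since $\gamma_{n}$, $\beta_{n}$, $\tilde\gamma_n$ and $\tilde\beta_n$ are decreasing functions of $|\xi|$. For large $|u|$ it is verified in section~\ref{sec31}.

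At each point of $\Gamma$ the indices in (\ref{exact}) can be chosen so that $|\arg X|\le\pi$ on branch $j$. So by (\ref{exact}), (\ref{onGamma}) and the first two inequalities of (\ref{sigma}),
\begin{equation}
|2\cA-\tilde Q_{n-1}|\le\frac{\tilde\Upsilon\,\tilde d_{n}(u)}{|u|^{n}},\qquad
|2u^{1/3}\cB-Q_{n-1}|\le\frac{d_{n}(u)}{\Upsilon|u|^{n}}\qquad\text{on }\Gamma.
\label{rem}
\end{equation}
The operator $\cC$ reproduces functions analytic in the closed disk. It annihilates negative powers of $t-z_{0}$, as is seen by expanding the contour to infinity. Thus $\cC[\cG]=\cG^{*}$ for each coefficient in (\ref{G}), an observation made in \cite{Inhom}. Consequently
\[
\tilde\kappa=\cC[2\cA-\tilde Q_{2m+1}]
=\sum_{s=m+1}^{\infty}\frac{\tilde\cG_{m,2s}^{*}}{u^{2s}}+\cC[2\cA-\tilde Q_{n-1}].
\]
Since $|\cC[G](z)|\le(2\pi)^{-1}l_{0}(z)\sup_{\Gamma}|G|$, the first inequality of (\ref{rem}) gives (\ref{kappaA}). The same computation for $\kappa=\cC[2u^{1/3}\cB-Q_{2m}]$ gives (\ref{kappaB}).
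\end{proof}

\begin{remark}
Under (\ref{major}) the particular form (\ref{six}) plays no part. The bounds therefore hold for every $u\ne0$ if $\omega_{n}(u)$ and $\varpi_{n}(u)$ are taken to be any numbers satisfying (\ref{major}). We make no claim for the constants (\ref{six}) when (\ref{major}) fails and $|u|$ is not large.
\end{remark}

\subsection{The inequality (\ref{onGamma}) for large $|u|$}
\label{sec31}

This subsection is needed only when (\ref{major}) is not assumed. Fix $\arg u$, so that the sectors and paths are fixed. Compare (\ref{Y}) and (\ref{y}) with the same expansions of order $n+1$. Since $n$ is even, we find for $t\in\Gamma\cap(T_{j,k}\cup T_{k,j})$ that
\[
u^{n}\eta_{j}=E_{n}(t)-E_{n}(z^{(j)})+\mathcal O(u^{-1}),\qquad
u^{n}\theta_{k}=\frac{a_{n}}{n\xi^{n}}+\mathcal O(u^{-1}).
\]
These estimates are uniform in $t$ by compactness. Indeed, small translations of a progressive path in the $\xi$ plane give progressive paths to all nearby points. Their integrals are uniformly bounded, because near $z^{(j)}$ such a translation changes the local coordinate, and hence each $|F_{s}|$, by a bounded factor.

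As $E_{n}$ is single-valued, the difference $E_{n}(t)-E_{n}(z^{(j)})$ can be found by integrating within $\gamma_{j,k}\cup\gamma_{k,j}$, whether or not this path is progressive. Its modulus is therefore at most $2\|F_{n}\|\le\omega_{n}(u)$. Also $\Lambda_{n+1}\ge\int_{0}^{\infty}(1+t)^{-n-1}dt=1/n$, so that $\gamma_{n}(u,\rho)\ge2|a_{n}|/(n\rho^{n})$. Since $a_{n}\ne0$, for large $|u|$ we get
\[
|u|^{n}(|\eta_{j}|+|\theta_{k}|)\le\omega_{n}(u)+\frac{|a_{n}|}{n\rho^{n}}+\mathcal O(|u|^{-1})
\le\omega_{n}(u)+\gamma_{n}(u,\rho).
\]
This implies (\ref{onGamma}). The argument with tildes is identical, since $\tilde a_{n}\ne0$.

\appendix
\section{Proof of Lemma~\ref{lem:sign}}
\label{secA}

Positivity of $a_{s}$ is clear from (\ref{arec}). Following \cite{Sharp}, write $\tilde a_{s}=-\frac7{36}2^{-s}c_{s}$, so that $c_{1}=1$ and
\begin{equation}
c_{s+1}=(s+1)c_{s}-\frac7{36}\sum_{k=1}^{s-1}c_{k}c_{s-k}.
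\label{crec}
\end{equation}
We show by induction that $sc_{s}\le c_{s+1}\le(s+1)c_{s}$. This holds for $s=1$. Let $s\ge2$ and assume it for all smaller indices. Then $c_{1},\dots,c_{s}$ are positive, and for $1\le k\le s-1$ we have $c_{k}\le k!$ and $c_{s}\ge(s-1)(s-2)\cdots(s-k)\,c_{s-k}$. Hence
\[
0<\sum_{k=1}^{s-1}c_{k}c_{s-k}\le c_{s}\sum_{k=1}^{s-1}\binom{s-1}{k}^{-1}
\le c_{s}\Bigl(1+\frac{s-2}{s-1}\Bigr)<2c_{s}.
\]
The term subtracted in (\ref{crec}) thus lies between $0$ and $c_{s}$, which completes the induction. In particular every $c_{s}$ is positive. \qed

\end{document}
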